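\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\FL}{\mathbf{FL}}
\newcommand{\LCC}{\mathbf{LCC}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Thy}{\mathbf{Th}}
\newcommand{\Nor}{\mathbf{Nor}}
\newcommand{\Bas}{\mathcal{B}}
\newcommand{\Two}{\mathbf{2}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}{\mathrm{pair}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\nil}{[\,]}

\title{Strict Equivalences between Locally Cartesian Closed Categories
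and Martin-L\"of Type Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clairambault and Dybjer repaired Seely's correspondence between locally
cartesian closed categories and extensional Martin-L\"of theories by
weakening it to a biequivalence, with morphisms that respect the type
theory only up to isomorphism. We prove an equivalence of categories, with
morphisms that respect it on the nose. The 2-category of all small locally
cartesian closed categories and all structure-preserving functors is
2-equivalent to an explicitly described full sub-2-category of theories
and strict interpretations. A second equivalence covers all democratic
categories with families: with strict morphisms, they are the algebras of
a monad on $\Cat$ whose algebras are locally cartesian closed. We then show
that the restrictions in these two results cannot be dropped. In
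particular, no algebraic notion of chosen structure captures all
contextual theories. Everything holds also for left exact categories and
theories without $\Pi$-types.
\end{abstract}

\section{Introduction}

Are locally cartesian closed categories (lcccs) and Martin-L\"of theories
equivalent in the ordinary sense of the word? Seely \cite{Seely} stated
that they are, but his argument treats pullback as if it were strictly
functorial. Curien \cite{Curien} and Hofmann \cite{Hofmann} found sound
interpretations of the type theory. Clairambault and Dybjer \cite{CD} then
extended Hofmann's interpretation to a biequivalence between lcccs and
democratic categories with families (cwfs) with $\Pi$, $\Sigma$ and
extensional identity types. They name the step from equivalence to
biequivalence as the point where their theorem falls short of Seely's
statement.

That step weakens the statement in three ways. Type theories depend on
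categories only pseudofunctorially. The two constructions are inverse only
up to equivalence. And the morphisms of cwfs preserve substitution and type
formers only up to isomorphism, unlike a translation of one formal system
into another. We remove all three weakenings. Left exact categories are
treated alongside lcccs throughout.

\paragraph{Normal theories.}
By a \emph{theory} we mean a contextual cwf with the type formers above and
a unit type $1$. The obstacle to an equivalence is that a strict
interpretation may send a type constant $A$ to any of a host of isomorphic
types, so that there are too many interpretations. We single out the
constants by an equation, $\Sigma(1,A)=A$, which every interpretation must
respect. A theory is \emph{normal} if every closed type is isomorphic to
such a constant and every type is built from the constants in exactly one
way, apart from this equation.

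Theorem~\ref{thm:main} says that normal theories, with \emph{all} strict
morphisms between them, are 2-equivalent to lcccs with \emph{all}
structure-preserving functors. In particular the underlying categories are
equivalent. The result extends to further type formers, and so for example
to elementary toposes.

\paragraph{Chosen structure.}
For simple types there is another kind of strict result. The category of
all theories is equivalent to that of cartesian closed categories with
chosen structure and functors preserving the choice \cite{LS,CCD}. The
survey \cite{CCD} develops this case and then passes to biequivalences for
dependent types. We take ``chosen structure'' in a wide sense, namely that
of an algebra for a monad on $\Cat$. Theorem~\ref{thm:monadic} says that
the category of \emph{all} the cwfs considered in \cite{CD}, with strict
morphisms, is equivalent to such a category of structured lcccs. The
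structure is richer than a choice of limits and dependent products, and an
lccc may have to be replaced by an equivalent one in order to carry it.

\paragraph{What is impossible.}
One would like a single equivalence with all theories on one side and all
lcccs on the other. Theorem~\ref{thm:no} refutes this, both for lcccs as
they stand and for every algebraic notion of chosen structure. For
contextual theories even the analogue of Theorem~\ref{thm:monadic} fails.
Thus the simply typed theorem has no literal dependently typed
counterpart.

\paragraph{Related work.}
The theorem of \cite{CD} has been extended to univalent categories and
further type formers by van der Weide \cite{vdW}, and to
$\infty$-categories by Nguyen and Uemura \cite{NU}, Cherradi
\cite{Cherradi}, Petrowitsch \cite{Petrowitsch} and Maruyama
\cite{Maruyama}. These results are biequivalences or equivalences of
$\infty$-categories, and do not compare the ordinary categories.

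Closer to ours is work on making morphisms strict. Freyd and Scedrov
\cite{FS} do this for left exact functors by means of $\tau$-categories,
and Blackwell, Kelly and Power \cite{BKP} do it for algebras of 2-monads.
Bidlingmaier \cite{Bid} obtains Quillen equivalences involving strict
lcccs, and Almeida \cite{Almeida} strictifies weak morphisms of generalized
algebraic theories. Our Lemma~\ref{lem:glue} adapts the pseudo-limit of an
arrow from \cite{BKP}. Marking generators by equations is a familiar device
in the theory of full embeddings \cite{PT}. The presentation of categorical
structure as algebraic over $\Cat$ or over graphs goes back to Burroni
\cite{Burroni} and Dubuc and Kelly \cite{DK}. Garner \cite{Garner} shows
that generalized algebraic theories are monadic over a presheaf category.

\paragraph{Plan of the paper.}
Section~2 sets up cwfs and strict morphisms, and Section~3 defines normal
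theories. Section~4 passes from normal theories to categories, and
Section~5 goes back. Section~6 contains the equivalences and Section~7 the
obstructions. The two longer proofs are given in full in the appendix.

\section{Categories with Families and Strict Morphisms}

Let $\FL$ be the 2-category of small left exact categories, and $\LCC$ that
of small lcccs. Their 1-cells, the \emph{structure-preserving} functors,
preserve finite limits, and for $\LCC$ also dependent products, in the
usual non-strict sense. Their 2-cells are all natural transformations. We
write $\K$ for either 2-category. \emph{Clauses about $\Pi$ are to be
ignored when $\K=\FL$.} We assume global choice.

\subsection{Type Formers}

A cwf $M$ \cite{Dybjer} has a small base category $UM$ with a chosen
terminal object $\nil$, a presheaf $\Ty$ of types, and a projection
$\p_A:\Gamma.A\to\Gamma$ for each $A\in\Ty(\Gamma)$. For
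$\delta:\Delta\to\Gamma$ there is an arrow
$\delta^+:\Delta.A[\delta]\to\Gamma.A$, functorial in $\delta$, such that
the square $\p\,\delta^+=\delta\,\p$ is a pullback. These data determine
the cwf once the terms of $A$ are identified with the sections of $\p_A$,
as they will be here. We weaken closed types without changing their names.

We use the diagrammatic form of the rules for the type formers, including
the $\eta$-rules.
\begin{description}
\item[Unit.] There is a closed type $1$ with $\p_1$ invertible.
\item[Identity.] For terms $a,b$ of $A\in\Ty(\Gamma)$ there is
$\I(A,a,b)\in\Ty(\Gamma)$ whose projection is an equalizer of $a$ and $b$.
\item[Sum.] For $A\in\Ty(\Gamma)$ and $B\in\Ty(\Gamma.A)$ there are
$\Sigma(A,B)\in\Ty(\Gamma)$ and an isomorphism
$\pair:\Gamma.A.B\to\Gamma.\Sigma(A,B)$ over $\Gamma$.
\item[Product.] For the same data there are $\Pi(A,B)\in\Ty(\Gamma)$ and an
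arrow $\ev:\Gamma.A.\Pi(A,B)[\p]\to\Gamma.A.B$ over $\Gamma.A$ exhibiting
$\p_{\Pi(A,B)}$ as a dependent product of $\p_B$ along $\p_A$.
\end{description}
The types and the \emph{structure maps} $\pair$ and $\ev$ must commute with
substitution. We call a cwf with these formers \emph{structured}.

The inputs of a former make up a diagram in $UM/\Gamma$, and its output has
a universal property relative to that diagram. Hence we have
\emph{rigidity}: an isomorphism between two input diagrams extends to a
unique isomorphism between the outputs that is compatible with the
structure maps.

\subsection{Models and Theories}

\begin{definition}
A \emph{model} is a structured cwf that is democratic: for each context
$\Gamma$ a closed type $\overline\Gamma$ and an isomorphism
$\gamma_\Gamma:\Gamma\to\nil.\overline\Gamma$ are chosen, with
$\overline{\nil}=1$. A \emph{theory} is a structured cwf that is contextual
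\cite{Cartmell}: each context is $\nil.A_1.\cdots.A_n$ for exactly one list
of types.
\end{definition}

The models are precisely the cwfs of \cite{CD}, the unit type being
supplied by democracy. A theory is a model, with
$\overline{\Gamma.A}=\Sigma(\overline\Gamma,A[\gamma_\Gamma^{-1}])$. Every
structured cwf has a \emph{core}. This is the theory whose contexts are the
lists $(A_1,\dots,A_n)$, with the types, terms and substitutions of the
contexts $\nil.A_1.\cdots.A_n$.

A morphism is \emph{strict} if it preserves all the chosen data on the
nose. It is \emph{fully faithful} if its base functor is, in which case it
is bijective on the terms of each type. Let $\Mod$ be the 2-category of
models and strict morphisms, and $\Thy$ its full sub-2-category of
theories. Let $\Mod_{\mathrm{ps}}$ be the 2-category of models and the
structure-preserving pseudo morphisms of \cite{CD}. In all three we take as
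2-cells the natural transformations between base functors, which determine
the components on types; compare \cite{CCDfree}. The underlying categories
of $\Mod$ and $\Thy$ are categories of models of finitary essentially
algebraic theories. So they are locally finitely presentable, and their
monomorphisms are the injective morphisms \cite{AR}.

We need the following two facts from \cite[Sections 2, 4 and 5]{CD}. The
second is the B\'enabou--Hofmann construction \cite{Hofmann}.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item In a model, each $\delta:\Delta\to\Gamma$ is isomorphic over $\Gamma$
to the projection of a type, and both the type and the isomorphism are
obtained from $\delta$ by the operations of the model. Consequently the
base category has a chosen terminal object, pullbacks and dependent
products, which strict morphisms preserve on the nose.
\item Every object of $\K$ is the base category of a model.
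\end{enumerate}
\end{proposition}

\subsection{Gluing along a Functor}

\begin{lemma}\label{lem:glue}
Let $M$ and $N$ be models and $F:UM\to UN$ a structure-preserving functor.
There is a structured cwf $G$ whose contexts are the triples
$(\Gamma,\Gamma',\varphi)$ with $\varphi:F\Gamma\cong\Gamma'$. The
projections $\pi:G\to M$ and $\pi':G\to N$ are strict, and $\pi$ is fully
faithful.
\end{lemma}

\begin{proof}
An arrow $(\Delta,\Delta',\chi)\to(\Gamma,\Gamma',\varphi)$ is a pair
$(\delta,\delta')$ with $\delta'\chi=\varphi\,F\delta$. Each $\delta$
determines a unique $\delta'$, so $\pi$ is an equivalence on base
categories. The empty context is $(\nil,\nil,!)$.

A type over $(\Gamma,\Gamma',\varphi)$ is a triple $(A,A',\psi)$ with
$\psi:F(\Gamma.A)\cong\Gamma'.A'$ and $\p\,\psi=\varphi\,F\p$. Its
comprehension is $(\Gamma.A,\Gamma'.A',\psi)$. Its substitution along
$(\delta,\delta')$ is $(A[\delta],A'[\delta'],\psi_0)$, where $\psi_0$ is
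the unique isomorphism making $(\p,\p)$ and $(\delta^+,\delta'^+)$ arrows
of $G$. This isomorphism exists because $F$ preserves pullbacks, and its
uniqueness makes substitution functorial.

Inputs for a former in $G$ consist of inputs in $M$, inputs in $N$, and an
isomorphism from the $F$-image of the first diagram to the second. Let $E$
and $E'$ be the outputs in $M$ and $N$. Since $F$ preserves the universal
property, rigidity gives a unique $\omega:F(\Gamma.E)\cong\Gamma'.E'$ over
$\varphi$ for which the pairs of structure maps are arrows of $G$. Define
the output to be $(E,E',\omega)$. A substitution instance of this triple
has the right first two components and satisfies the condition that
characterizes the third. So the former commutes with substitution. All the
universal properties hold in $G$ because $\pi$ is an equivalence on base
categories.
\end{proof}

\section{The 2-Category of Normal Theories}

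\subsection{Type Expressions}

Let $M$ be a structured cwf, and let $X$ be a presheaf on $UM$ with a
natural map $|{-}|:X\to\Ty$.

\begin{definition}
The \emph{expressions} $t$ over $\Gamma$, and their \emph{values}
$|t|\in\Ty(\Gamma)$, are defined inductively for all $\Gamma$ at once. An
expression is one of the following finite trees:
\begin{itemize}
\item an \emph{atom} $x\in X(\Gamma)$;
\item the symbol $1$;
\item $\I(t,a,b)$, with $t$ over $\Gamma$ and $a,b$ terms of $|t|$;
\item $\Sigma(t,t')$ or $\Pi(t,t')$, with $t$ over $\Gamma$ and $t'$ over
$\Gamma.|t|$.
\end{itemize}
Values are computed by applying the formers of $M$.
\end{definition}

Substitution is defined by recursion, for instance
$\Sigma(t,t')[\delta]=\Sigma(t[\delta],t'[\delta^+])$. By induction it is
functorial, satisfies $|t[\delta]|=|t|[\delta]$, and leaves the shape of a
tree unchanged. Give each expression the comprehension and the terms of its
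value. The expressions are then the types of a structured cwf on $UM$,
whose formers are the tree constructors, with the structure maps of $M$. We
write $\mathrm{Tree}(M,X)$ for its core.

If $X$ is constant, that is, a set indexing some closed types, we call an
expression \emph{reduced} if it has no subtree $\Sigma(1,x)$ with $x$ an
atom.

\subsection{Basic Types}

\begin{definition}
A closed type $A$ is \emph{basic} if $\Sigma(1,A)=A$ and
$\pair:\nil.1.A\to\nil.A$ is the arrow $\p^+$ that discards the unit
variable. A theory is \emph{normal} if
\begin{enumerate}
\item[(N1)] every closed type is isomorphic to a basic type, and
\item[(N2)] with the basic types as atoms, every type in every context is
the value of exactly one reduced expression.
\end{enumerate}
We write $\Nor$ for the full sub-2-category of $\Thy$ on the normal
theories.
\end{definition}

Normality is a property of a theory. It involves no additional structure
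and puts no condition on morphisms.

\section{Forgetting All but the Basic Types}

For a theory $M$, let $\Bas M$ be the full subcategory of $UM$ on the
contexts $\nil.A$ with $A$ basic. Strict morphisms preserve basic types. If
$M$ is normal, the inclusion $\Bas M\to UM$ is an equivalence, by democracy
and (N1). By Proposition~\ref{prop:known}(1), restriction therefore defines
a 2-functor
\[
\Bas:\Nor\to\K .
\]

\begin{proposition}\label{prop:extend}
Let $M$ be a normal theory and $N$ any theory. Every structure-preserving
functor $F:\Bas M\to UN$ with values in $\Bas N$ extends to exactly one
strict morphism $M\to N$.
\end{proposition}

\begin{proof}
\emph{Existence.} Since $\Bas M$ is a full subcategory whose inclusion is
an equivalence, $F$ extends to a structure-preserving functor $UM\to UN$.
Form $G$ for this functor as in Lemma~\ref{lem:glue}. We construct a strict
section of $\pi$.

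For a basic type $A$ write $F(\nil.A)=\nil.A'$, and let $\widetilde A$ be
the closed type $(A,A',\id)$ of $G$. This type is basic. Indeed, $A$ and
$A'$ are basic, so $\Sigma(1,\widetilde A)=(A,A',\omega)$, where $\omega$
is the unique isomorphism making $(\p^+,\p^+)$ an arrow of $G$. But
$\p^+:\nil.1.\widetilde A\to\nil.\widetilde A$ is an arrow of $G$, so
$\omega=\id$.

For a context $g$ of $G$ and a reduced expression $t$ over $\pi g$, define
a type $t^g$ over $g$, with $\pi(t^g)=|t|$, by recursion on $t$:
\begin{gather*}
A^g=\widetilde A,\qquad 1^g=1,\qquad
\I(t,a,b)^g=\I(t^g,\tilde a,\tilde b),\\
\Sigma(t,t')^g=\Sigma\bigl(t^g,(t')^{g.t^g}\bigr),\qquad
\Pi(t,t')^g=\Pi\bigl(t^g,(t')^{g.t^g}\bigr).
\end{gather*}
Here $\tilde a$ and $\tilde b$ are the unique lifts of $a$ and $b$ along
$\pi$. The formers of $G$ commute with substitution, so induction on $t$
gives
\begin{equation}\label{eq:subst}
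t^g[\delta]=(t[\pi\delta])^h\qquad\text{for }\delta:h\to g .
\end{equation}

By (N2) we may write $E^g$ for $t^g$ when $E=|t|$. Define $s:M\to G$ by
$s\nil=\nil$, by $sE=E^{s\Gamma}$ for $E\in\Ty(\Gamma)$, and by
$s(\Gamma.E)=s\Gamma.sE$. Substitutions and terms are lifted uniquely along
$\pi$. If $t$ is the reduced expression of $E$, then $t[\delta]$ is that of
$E[\delta]$. So $s$ preserves substitution by \eqref{eq:subst}.

By definition $s$ preserves the unit and every application of a former,
except possibly $\Sigma(1,A)$ with $A$ basic. It preserves these too,
because $\widetilde A$ is basic. It preserves projections, the arrows
$\delta^+$ and the structure maps because $\pi$ is strict and faithful.
Thus $\pi's$ is a strict morphism. The third component of $s(\nil.A)$ is an
identity when $A$ is basic, so $\pi's$ agrees with $F$ on the objects and
arrows of $\Bas M$.

\emph{Uniqueness.} Let $f$ and $f'$ be two extensions. There is a unique
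natural isomorphism $\theta$ between their base functors that is the
identity on $\Bas M$. We prove by induction on the reduced expression of a
type $E\in\Ty(\Gamma)$:
\[
\text{if $\theta_\Gamma$ is an identity, then $fE=f'E$ and
$\theta_{\Gamma.E}$ is an identity.}
\]
If $E$ is a weakened basic type $A$, then $fE=f'E$. Moreover
$\theta_{\Gamma.E}$ commutes with the two product projections to $f\Gamma$
and $f(\nil.A)$, so it is the identity. The case $E=1$ is immediate.

Otherwise $E$ is the output of a former. Apply the induction hypothesis to
its input types in order. It shows that $f$ and $f'$ agree on them and that
$\theta$ is the identity on their comprehensions. By naturality of
$\theta$, the morphisms also agree on the input terms. Being strict, they
agree on $E$ and on its structure maps. Naturality now says that
$\theta_{\Gamma.E}$ is an automorphism over $f\Gamma$ compatible with the
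structure maps. By rigidity it is the identity.

Induction on the length of contexts gives $\theta=\id$, and hence $f=f'$.
\end{proof}

\section{Rebuilding a Normal Theory}

\begin{proposition}\label{prop:build}
For every $\C$ in $\K$ there is a normal theory $H\C$ such that
$\Bas H\C$ is isomorphic to $\C$.
\end{proposition}

\begin{proof}
Take a model with base $\C$, by Proposition~\ref{prop:known}(2). Use the
objects $c$ of $\C$ as atoms, with $|c|=\overline c$. The reduced
expressions are closed under substitution, so they are the types of a cwf
on $\C$. As formers take the tree constructors, with one exception: for an
atom $c$ put
\[
\Sigma(1,c)=c,\qquad \pair=\p^+:\Gamma.1.c\to\Gamma.c .
\]
This arrow is an isomorphism over $\Gamma$ and commutes with substitution.
Substitution does not change shapes, so a pair of inputs is exceptional if
and only if any given substitution instance of it is. Hence the modified
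$\Sigma$ commutes with substitution. Let $H\C$ be the core of this
structured cwf.

The atoms are basic by construction. No other closed type $t$ is basic,
since $\Sigma(1,t)$ is then a taller tree than $t$. So each type is its own
unique reduced expression, which is (N2). A closed type $t$ is isomorphic
to the atom $c=\nil.|t|$ by means of $\gamma_c$, which is (N1). Finally,
the arrows from $c$ to $d$ in $\Bas H\C$ are the arrows
$\nil.\overline c\to\nil.\overline d$ of $\C$. Conjugation by $\gamma$
gives an isomorphism of categories $\Bas H\C\cong\C$.
\end{proof}

By Proposition~\ref{prop:extend}, $H\C$ is the theory freely generated by a
structure-preserving functor from $\C$ into basic types. In particular it
does not depend, up to isomorphism, on the model used to construct it.

\section{The Equivalences}

\subsection{All Categories and All Functors}

\begin{theorem}\label{thm:main}
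For $\K=\FL$ and for $\K=\LCC$, the assignment $H$ extends to a strict
2-functor $\K\to\Nor$, and there are 2-natural isomorphisms
\[
\Bas H\cong\mathrm{Id}_{\K},\qquad H\Bas\cong\mathrm{Id}_{\Nor}.
\]
In particular, the category $\K$ is equivalent to a full subcategory of the
category of theories and strict morphisms.
\end{theorem}

\begin{proof}
For normal $M$ and $N$, the functor $\Nor(M,N)\to\K(\Bas M,\Bas N)$ is
bijective on objects by Proposition~\ref{prop:extend}. It is fully faithful
because natural transformations extend uniquely along the equivalence
$\Bas M\to UM$. So it is an isomorphism of categories.

Fix isomorphisms $\eta_\C:\C\to\Bas H\C$ by Proposition~\ref{prop:build}.
For a 1-cell or 2-cell $F$ in $\K(\C,\C')$, let $HF$ be the unique cell
with $\Bas HF=\eta_{\C'}F\eta_\C^{-1}$. Uniqueness makes $H$ a 2-functor,
and $\eta$ is 2-natural by definition. The isomorphisms $\eta_{\Bas M}$
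lift uniquely to isomorphisms $M\to H\Bas M$, which are again 2-natural by
uniqueness.
\end{proof}

\begin{corollary}
The inclusion $\Nor\to\Mod_{\mathrm{ps}}$ is a biequivalence. Thus every
model is equivalent to a normal theory, and every pseudo morphism between
normal theories is isomorphic to a strict one.
\end{corollary}

\begin{proof}
The main theorem of \cite{CD} says that $U:\Mod_{\mathrm{ps}}\to\K$ is a
biequivalence. Its restriction to $\Nor$ is equivalent to $\Bas$.
\end{proof}

\paragraph{Further type formers.}
Let $S$ be any selection from the following: initial objects, binary
coproducts, coequalizers, parametrized natural numbers objects, subobject
classifiers and, if $\K=\LCC$, W-types. Let $\K_S$ consist of those
categories in $\K$ whose slices have this structure and whose pullback
functors preserve it. Its 1-cells are those of $\K$ that preserve it on
each slice. On the other side, add for each member of $S$ a former that
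commutes with substitution and whose output has the corresponding universal
property in $UM/\Gamma$. Add a matching constructor for expressions.

\begin{corollary}
Theorem~\ref{thm:main} holds for $\K_S$. In particular it holds for
elementary toposes and logical functors.
\end{corollary}

\begin{proof}
The new formers are rigid, and the 1-cells of $\K_S$ preserve their
universal properties. This is all that Lemma~\ref{lem:glue} and
Propositions~\ref{prop:extend} and~\ref{prop:build} use about formers other
than $1$ and $\Sigma$. By Proposition~\ref{prop:known}(1), every input
diagram in a slice is isomorphic to one made of types and terms. So $\Bas$
takes values in $\K_S$.

It remains to extend Proposition~\ref{prop:known}(2), for which Hofmann's
argument applies. In his model a type over $\Gamma$ assigns an object of
$\C/\Delta$ to each $\delta:\Delta\to\Gamma$, and assigns pullback squares
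functorially to the arrows of $\C/\Gamma$. Choose once and for all an
output for every input diagram in every slice. Define the output type at
$\delta$ to be the chosen output for the inputs at $\delta$. Its pullback
along an arrow $\alpha$ is an output for the inputs at $\delta\alpha$, so
rigidity supplies the pullback squares and their functoriality. The former
commutes with substitution, since its value at $\delta$ depends only on the
inputs at $\delta$.
\end{proof}

\subsection{All Models}

We return to the formers of Section~2. From now on $\Cat$, and the domain
of any functor into it, are regarded as ordinary categories.

\begin{definition}
A functor $V$ from $\Mod$ or $\Thy$ to $\Cat$ is \emph{compatible} if there
are equivalences $VM\simeq UM$ that are natural in $M$ up to isomorphism.
\end{definition}

For a model $M$, let $V_0M$ be the following category. An object is a
quadruple
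\[
\bigl(\,\delta:\Theta\to\Gamma,\quad A\in\Ty(\Gamma),\quad
u:\Gamma.A\to\Delta,\quad B\in\Ty(\Delta)\,\bigr),
\]
and we call $\Delta$ its \emph{carrier}. An arrow is any substitution
between carriers. The carrier functor $V_0M\to UM$ is fully faithful and
has the section $\Delta\mapsto(\id_\Delta,1,\p,1)$. Both are natural in
$M$, so $V_0$ is compatible.

\begin{theorem}\label{thm:monadic}
The functor $V_0:\Mod\to\Cat$ is finitary and monadic. Thus $\Mod$ is
equivalent to the category of algebras of a finitary monad on $\Cat$. Up to
equivalence, the categories underlying these algebras are exactly the
objects of $\K$.
\end{theorem}

The quadruples are chosen so that the variables of each rule of the type
theory can be stored in a diagram in $V_0M$, while each quadruple can be
assembled from its entries by operations on such diagrams. The proof is in
Appendix~A.

\section{The Obstructions}

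Theorem~\ref{thm:main} reaches every theory only up to equivalence, and
Theorem~\ref{thm:monadic} reaches every category only up to equivalence.
Neither qualification can be removed.

\begin{theorem}\label{thm:no}
\begin{enumerate}
\item Neither $\Mod$ nor $\Thy$ is equivalent or biequivalent to $\K$. The
underlying categories of $\Mod_{\mathrm{ps}}$ and $\K$ are not equivalent.
\item No compatible functor $\Thy\to\Cat$ is monadic.
\item If $V:\Mod\to\Cat$ is compatible and monadic, then no $VM$ is
isomorphic to the two-element Boolean algebra.
\end{enumerate}
\end{theorem}

The usual choice of limits and dependent products is an algebraic structure
that every object of $\K$ admits. By (2) and (3), no structure with these
two properties yields a compatible equivalence with $\Thy$ or with $\Mod$.
The proof is in Appendix~B.

\appendix

\section{Proofs of Section 6}

We prove Theorem~\ref{thm:monadic}. Its last sentence follows from the
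first and Proposition~\ref{prop:known}.

Let $\Con,\Sub,\Ty,\Ob:\Mod\to\mathbf{Set}$ give the sets of all contexts,
substitutions and types of $M$, and of all objects of $V_0M$. Let $\Sub_n$
give the strings of $n$ composable substitutions. The objects and arrows of
$V_0M$ are finite limits of the first three sets. So $V_0$ preserves limits
and filtered colimits, and has a left adjoint \cite{AR}. It is
conservative, because $U$ is a retract of $V_0$ and $\Ty$ is a retract of
$\Ob$.

By Beck's theorem \cite[VI.7]{MacLane}, it remains to show that $V_0$
preserves the coequalizer of any pair $f,g:M\to N$ whose image has a split
coequalizer $V_0N\to Q$. Fix such a pair. For a functor
$\mathsf A:\Mod\to\mathbf{Set}$, write $[\mathsf A]$ for the coequalizer of
$\mathsf Af$ and $\mathsf Ag$. This is functorial in $\mathsf A$. Call a
limit of such functors \emph{good} if $[-]$ preserves it.

\paragraph{The quotient category.}
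Every functor preserves split coequalizers. So
$[\Cat(J,V_0-)]=\Cat(J,Q)$ for every small category $J$. The idempotent on
$V_0N$ that splits through $UN$ descends to $Q$. Splitting it there gives a
category $\C$ with
\begin{equation}\label{eq:shape}
[\Cat(J,U-)]=\Cat(J,\C).
\end{equation}
In particular $[\Con]$ and $[\Sub]$ are the objects and arrows of $\C$. The
idempotent is isomorphic to the identity by a transformation that is
natural in the model. This transformation descends too. Hence the carrier
functor $Q\to\C$ is fully faithful.

\begin{lemma}\label{lem:good}
The following fibre products over $\Con$ are good:
\begin{enumerate}
\item $\Sub_n$ and $\Sub_n\times\Ty$, in particular the functor
$\mathsf X=\Sub\times\Ty$ of pairs $(\delta,A)$;
\item the functor $\mathsf Y=\mathsf X\times\Sub$ of triples
$(\delta,A,u)$;
\item $\Ob=\mathsf Y\times\Ty$;
\item the functors $\mathsf X\times\Ty$ and $\Ty\times\Ty$ of triples
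$(\delta,A,B)$ and pairs $(A,B)$ with $B\in\Ty(\Gamma.A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that a retract of a bijection is a bijection.

A string of $n\ge1$ arrows in $V_0M$ is a string of substitutions together
with an element of $\Ob$ over each of its contexts. This limit is good
because $Q\to\C$ is fully faithful. Each of $\Con$, $\Ty$ and $\mathsf Y$
is a retract of $\Ob$ over $\Con$: fill in the missing entries from
$(\id,1,\p,1)$. Replacing copies of $\Ob$ by these retracts gives retracts
of the whole limit diagram, which are therefore good. This proves (1), and
shows that $\mathsf Y\times\Sub$ and $\mathsf Y\times\Sub\times\Ty$ are
good. By (1), substitution descends and makes $[\Ty]$ a presheaf on $\C$.

Now use the following sections and retractions in turn, where
$x\in\mathsf X$ and $y\in\mathsf Y$:
\[
\begin{array}{lll}
\mathsf X\times\Sub\ \text{in}\ \mathsf Y\times\Sub:
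 &(x,u)\mapsto((x,\id),u), &((x,u),v)\mapsto(x,vu);\\[2pt]
\mathsf Y\times\Ty\ \text{in}\ \mathsf Y\times\Sub\times\Ty:
 &(y,B)\mapsto(y,\id,B), &(y,v,B)\mapsto(y,B[v]);\\[2pt]
\mathsf X\times\Ty\ \text{in}\ \mathsf Y\times\Ty:
 &(x,B)\mapsto((x,\id),B), &((x,u),B)\mapsto(x,B[u]).
\end{array}
\]
These formulas use only natural maps out of single factors, composition,
and substitution in types. So they also define sections and retractions
between the fibre products of the quotients, and these commute with the
comparison maps. In each row, goodness of the second fibre product
therefore implies goodness of the first. Finally, $\Ty\times\Ty$ is a
retract of $\mathsf X\times\Ty$ by means of $A\mapsto(\id,A)$.
\end{proof}

\paragraph{The quotient model.}
Present identity types by their generic instance. This is a type $\I_A$
over $\Gamma.A.A[\p]$, commuting with substitution, together with an
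isomorphism between its projection and the diagonal. Count the inverses of
this isomorphism, of $\pair$ and of $\gamma_\Gamma$ among the operations of
a model. The arguments of every operation, and the variables of every
equation, then range over a singleton, $\Con$, $\Ty$, or a fibre product
listed in Lemma~\ref{lem:good}. So all the operations descend to
$(\C,[\Ty])$. The equations hold there because each assignment of their
variables lifts to $N$.

Three universal properties remain. The object $\nil$ must be terminal, the
substitution squares must be pullbacks, and $\ev$ must exhibit a dependent
product. Each instance is the image of an instance in $N$. So it suffices
to show that $UN\to\C$ is structure-preserving.

For this we present the choices of Proposition~\ref{prop:known}(1) by
operations and equations whose variables are diagrams of fixed finite
shapes, in the manner of \cite{Burroni,DK}. For pullbacks, one operation
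completes a cospan to a commuting square, and another sends a commuting
square to its mediating arrow. The equations say that the mediating arrow
commutes with the projections, is natural in the apex, and is the identity
for the chosen square. The terminal object is presented likewise. Dependent
products are given by their action on objects and arrows of slices, a unit
and a counit, subject to functoriality, naturality and the triangle
identities. All these operations are natural in the model. By
\eqref{eq:shape} they descend to $\C$ and satisfy the same equations. Thus
$UN\to\C$ preserves the chosen limits and dependent products, and hence all
of them.

We have obtained a model $N'$ and a strict morphism $N\to N'$. This
morphism is a coequalizer of $f$ and $g$ on contexts, substitutions and
types, and it is surjective on the arguments of every operation. So it is
their coequalizer in $\Mod$. By Lemma~\ref{lem:good}(1)--(3), the objects
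of $Q$ are exactly the quadruples of $N'$. Since $Q\to\C$ is fully
faithful, the comparison $Q\to V_0N'$ is an isomorphism. \qed

\section{Proofs of Section 7}

For $m,n\ge1$ let $T_{m,n}$ be the following model. It has $m$ contexts,
with exactly one substitution between any two. Every context has the same
$n$ types, on which substitution acts trivially, and $\Gamma.A=\Gamma$. The
outputs of all formers, and all the types $\overline\Gamma$, equal one
fixed type $1$.

\subsection{Proof of Theorem \ref{thm:no}(1)}

Between any two objects of $\K$ there is a 1-cell, namely a constant
functor at a terminal object. But there is no strict morphism from the core
of $T_{1,1}$, where $\Sigma(1,1)=1$, to any $H\C$, where
$\Sigma(1,1)\ne1$. This settles $\Mod$ and $\Thy$.

For $\Mod_{\mathrm{ps}}$, consider the objects that have exactly two
morphisms from the terminal object, these two being jointly epic. In $\K$,
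the morphisms from the terminal category to $\C$ are the terminal objects
of $\C$. Any function from the objects of $\C$ to a two-element set defines
a 1-cell into the indiscrete category on that set. So these morphisms are
jointly epic only if every object of $\C$ is terminal. Up to isomorphism,
$\K$ therefore has at most one object of the kind considered.

In $\Mod_{\mathrm{ps}}$ the terminal object is $T_{1,1}$. A pseudo morphism
out of $T_{m,n}$ is determined by its values on contexts and types, since
all its other data are arrows between terminal objects. A pseudo morphism
$T_{1,1}\to T_{m,n}$ is an arbitrary choice of a context and a type. So
there are $mn$ of them, and they are jointly epic. The models $T_{2,1}$ and
$T_{1,2}$ are thus both of the kind considered. They are not isomorphic,
since their base categories are not. \qed

\subsection{Consequences of Monadicity}

Let $\mathbf A$ be $\Mod$ or $\Thy$, and suppose that $V:\mathbf A\to\Cat$
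is compatible and monadic. Then $V$ is conservative, and it sends fully
faithful morphisms to fully faithful functors. Let $L$ be its left adjoint
and $P$ the value of $L$ at the terminal category. The objects of $VM$ are
the morphisms $P\to M$. We use the standard description of subalgebras:
\begin{itemize}
\item[(S)] Let $Z\subseteq VM$ be a full subcategory and $h:LZ\to M$ the
transpose of the inclusion. If $Vh$ takes values in $Z$, then $Z$ is the
image under $V$ of a subobject $M'\subseteq M$. Every morphism into $M$
whose image under $V$ takes values in $Z$ factors through $M'$.
\end{itemize}

\begin{lemma}\label{lem:onto}
If $r:N\to M$ is fully faithful and surjective on contexts and types, then
$Vr$ is surjective on objects.
\end{lemma}

\begin{proof}
Let $Z$ be the full image of $Vr$. The functor $VN\to Z$ is fully faithful
and surjective on objects, so it has a section. Transposing this section
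shows that $LZ\to M$ factors through $r$. So (S) applies, and $r$ factors
through $M'$. Since $r$ is surjective on all sorts, $M'=M$ and $Z=VM$.
\end{proof}

Let $D=T_{1,2}$, with types $1$ and $o$. Let $\Two$ be the model on the
poset $\bot\le\top$ in which the types over $\Gamma$ are the elements
$x\le\Gamma$, with $\Gamma.x=x$. Let $N_0$ be the submodel of
$\Two\times D$ that omits the types $(x,o)$ over the context $\top$. When
$\mathbf A=\Thy$, we replace these three models by their cores.

We call a morphism into $D$ a \emph{labelling}. It assigns $1$ or $o$ to
each type, invariantly under substitution, and assigns $1$ to the outputs
of formers and to the types $\overline\Gamma$. We call a morphism into
$\Two$ a \emph{valuation}. A context is \emph{valid} if every valuation
gives it the value $\top$. Morphisms preserve validity, and the codomain of
a substitution with valid domain is valid.

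\begin{lemma}\label{lem:valid}
Every labelling of $P$ assigns $1$ to all types in valid contexts.
\end{lemma}

\begin{proof}
Let $Z\subseteq VD$ be the full subcategory of labellings with this
property, and let $h:LZ\to D$ be the transpose of the inclusion. Each
object $z$ of $Z$ gives a morphism $i_z:P\to LZ$ with $hi_z=z$. The functor
from $Z$ to the terminal category gives $\rho:LZ\to P$ with
$\rho i_z=\id$.

Consider those types of $LZ$ that are outputs of formers, weakenings of
some $\overline\Gamma$, or of the form $(i_zA)[\delta]$. They are closed
under substitution and under the formers. So they determine a subobject
$j:E\to LZ$ with $j$ fully faithful. In $\Mod$ this subobject has all the
contexts of $LZ$, and in $\Thy$ it has those built from these types. Every
$i_z$ factors through $j$, and $Vj$ is a full embedding. Hence the unit
$Z\to VLZ$ factors through $Vj$. Transposing gives a section of $j$, so
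every type of $LZ$ is of one of the three kinds.

Take a type of $LZ$ in a valid context $\Xi$. If it is of the first or
second kind, $h$ labels it $1$. Otherwise it is $(i_zA)[\delta]$ with
$A\in\Ty(\Theta)$ and $\delta:\Xi\to i_z\Theta$. The substitution
$\rho\delta:\rho\Xi\to\Theta$ shows that $\Theta$ is valid. So the label is
$z(A)=1$ in this case too. Since morphisms $P\to LZ$ preserve validity,
$Vh$ takes values in $Z$. By (S), $Z$ comes from a subobject
$D'\subseteq D$.

A morphism $P\to N_0$ sends valid contexts to contexts of value $\top$,
where the label $o$ does not occur. By (S), the projection $N_0\to D$
therefore factors through $D'$. In $N_0$, the context $\nil.(\bot,1)$
carries a type labelled $o$, which has a term. So $D'$ contains $o$ and its
term in the context $\nil.1$. Substituting, we find them in every context
of $D'$. Hence $D'=D$ and $Z=VD$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:no}(2)}

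Let $\mathbf A=\Thy$. Form $\mathrm{Tree}(P,\Ty)$, with all the types of
$P$ as atoms. Evaluation $r:\mathrm{Tree}(P,\Ty)\to P$ is a strict morphism
satisfying the hypotheses of Lemma~\ref{lem:onto}. So $\id_P$ lies in the
image of $Vr$, that is, $r$ has a strict section $s$. Label a type $A$ of
$P$ by $o$ if $sA$ is an atom, and by $1$ otherwise. This is a labelling.
Terminal contexts are valid, so by Lemma~\ref{lem:valid}, $sA$ is never an
atom when the context of $A$ is terminal.

We claim that if $\Gamma$ is terminal and $A\in\Ty(\Gamma)$, then
$\Gamma.A$ is terminal. We use induction on the height of $sA$. If $sA=1$
then $A=1$. If $sA=\Sigma(t,t')$ then $A=\Sigma(rt,rt')$, and applying $s$
gives $srt=t$ and $srt'=t'$. The induction hypothesis shows first that
$\Gamma.rt$ is terminal, and then that $\Gamma.rt.rt'$ is. Hence so is
$\Gamma.A$. The case of $\Pi$ is the same. In the case of $\I$, the two
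terms are equal by the induction hypothesis, so the projection of $A$ is
invertible.

By contextuality, every context of $P$ is terminal. So no $sA$ is an atom,
and every type $A=rsA$ is the unit or the output of a former. Thus $P$ has
exactly one labelling, which means that $VD$ has exactly one object. The
morphism from $D$ to the terminal theory is fully faithful, so $V$ sends it
to an isomorphism. But that morphism is not invertible, and $V$ is
conservative. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:no}(3)}

Let $\mathbf A=\Mod$. Let $N_1$ be the submodel of $\Two\times D$ that
omits only the type $(\bot,o)$ over $\top$. Its inclusion is fully faithful
and not invertible. So $V$ sends it to a full embedding that misses some
object. This object gives a valuation $v$, a labelling $\ell$ and a type
$A\in\Ty(\Theta)$ of $P$ with
\[
v(\Theta)=\top,\qquad v(\Theta.A)=\bot,\qquad \ell(A)=o .
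\]
By Lemma~\ref{lem:valid}, $\Theta$ is not valid, so a second valuation
sends it to $\bot$. A third valuation sends everything to $\top$. These
three are distinct, so $V\Two$ has at least three objects.

Now let $M$ be any model such that $VM$, and hence $UM$, is equivalent to
the poset $\bot\le\top$. Taking truth values defines a strict morphism
$M\to\Two$. It is fully faithful and surjective on contexts, and by
democracy it is surjective on types. By Lemma~\ref{lem:onto}, $VM$ has at
least three objects. \qed

\end{document}
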